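# One-loop divergences of non-minimal non-Abelian vector fields in four dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** The ultraviolet divergent part of the one-loop effective action is obtained in four dimensions for Proca and Yang–Mills fields with a general local mass tensor. The metric and the off-shell gauge background are arbitrary, and no expansion in the mass tensor is made. For several fields, explicit results were previously available only in two dimensions. The Stueckelberg sector is written as a first-order operator with two gauge connections, and its Lagrangian is reconstructed from vertex functions at constant background. This gives a closed formula for that sector in every even dimension, with one angular average and no parametric integral. Such a form had been stated not to exist for a non-Abelian mass tensor.

## I. Introduction

A local mass tensor $\mathcal M^{\mu\nu}(x)$ acts as a second metric for the longitudinal mode of a vector field. Its quantization was studied in [1,2]. For a single field the four-dimensional divergences were computed in [3,4]. They are local but not polynomial in the mass.

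Salcedo [5] extended the model to $N$ Abelian or non-Abelian fields, for which the second metric is a matrix in gauge space. He constructed the fluctuation operator and computed the divergences in $d=2$. The case $d=4$ was left open because of its size: one of the required matrix elements has 3303 terms (Table I of [5]). Even in $d=2$, the contribution

$$\Gamma_{L,0}=\tfrac12{\rm Tr}\log(-\nabla_\mu M^{\mu\nu}\nabla_\nu),\qquad M^{\mu\nu}=\mathcal M^{(\mu\nu)},$$

was given with an extra contour integral. Section VI C of [5] states that $\Gamma^{\rm div}_{L,0}$ has no *standard form*, that is, no covariant expression in which only the momentum integral remains.

To our knowledge, the literature on non-minimal operators does not fill this gap. It covers principal parts built from the metric [6–8] and those of the form $g^{\mu\nu}u(x)$ [9]. For a general matrix metric, the coefficients with up to two derivatives are known [10]. Recent work gives a weak-field expansion for nonlinear electrodynamics [11] and a general iterative algorithm [12].

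Here we obtain the complete divergence in $d=4$, and a formula without parametric integrals for the Stueckelberg sector in every even $d$. That formula is a standard form in flat space. We also bring it to standard form on any curved surface, so the obstruction stated in [5] is absent. In curved space with $d\ge4$ it holds for any metric and is gauge invariant, but it is written in a chart and is coordinate invariant only up to a total derivative.

Several ingredients are known: the residue determinant [13,14], first-order equations of Duffin–Kemmer type [15], the matching of derivative expansions to vertex functions [16], the integration of antisymmetric terms from their variation [17], and local momentum space [18]. The new steps are the reconstruction lemma of Sec. VI A and the explicit primitive of Sec. VI C.

Section II states the problem and Sec. III decomposes the effective action. Section IV fixes the notation. Section V contains the results and their checks, and Sec. VI the derivations. The four-dimensional coefficients are worked out in the Appendix.

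## II. Formulation of the problem

The Euclidean action is

$$S=\int d^dx\sqrt g\left(\tfrac14\mathcal F^a_{\mu\nu}\mathcal F_a^{\mu\nu}+\tfrac12\mathcal M^{\mu\nu}_{ab}\mathcal A^a_\mu\mathcal A^b_\nu\right),\tag{2.1}$$

with $\mathcal M^{\mu\nu}_{ab}=\mathcal M^{\nu\mu}_{ba}$ positive definite. Spacetime is closed, or it is $\mathbb R^d$ with backgrounds that are trivial outside a compact set.

The derivative $\nabla$ contains the Levi-Civita connection and the background field $A$. On scalars $[\nabla_\mu,\nabla_\nu]=F_{\mu\nu}$, and we set $\Phi_\mu=\nabla^\alpha F_{\alpha\mu}$. The Ricci tensor is $\mathcal R_{\mu\nu}=R_{\alpha\mu\alpha\nu}$, and its trace $R$ is positive on spheres.

Our starting point is the one-loop action of Sec. IV B of [5]. Using $\nabla_\mu\Phi^\mu=0$, it reads

$$\Gamma_1=\tfrac12{\rm Tr}\log K-{\rm Tr}\log\Delta_0,\qquad K=\begin{pmatrix}\Delta_1+\mathcal M&\Pi\\ \Pi^\dagger&L\end{pmatrix},\tag{2.2}$$

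where

$$\begin{gathered}\Delta_0=-\nabla^2,\qquad \Delta_1^{\mu\nu}=-g^{\mu\nu}\nabla^2-2F^{\mu\nu}+\mathcal R^{\mu\nu},\\ \Pi^\mu=\mathcal M^{\mu\nu}\nabla_\nu-\Phi^\mu,\qquad \Pi^{\dagger\nu}=\Phi^\nu-\nabla_\mu\mathcal M^{\mu\nu},\qquad L=-\nabla_\mu\Pi^\mu .\end{gathered}\tag{2.3}$$

In $d+2\epsilon$ dimensions, the pole of a trace comes from the term $\sigma_{-d}$ of degree $-d$ in the symbol. Its radial integral gives $-1/(2\epsilon)$. Let $\langle\ \rangle$ denote the matrix trace together with the average over $|k|=1$, and define

$${\rm res}\,O=c_d\int d^dx\,\langle\sigma_{-d}(O)\rangle,\qquad c_d=\frac{{\rm vol}\,S^{d-1}}{(2\pi)^d},\qquad W(O)={\rm res}\log O .$$

Then

$$\Gamma_1^{\rm div}=-\frac1{4\epsilon}\big[W(K)-2W(\Delta_0)\big].\tag{2.4}$$

We use the following results of [13,14]. Here $W$ is applied to classical elliptic operators whose principal symbols have no eigenvalue on some ray, and inverses are parametrices.

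- The residue is a trace, and it vanishes on differential operators.
- $W(OO')=W(O)+W(O')$. Hence $\delta W(O)={\rm res}(O^{-1}\delta O)$.
- $W(1+X)=\sum_{n\ge1}(-1)^{n-1}{\rm res}(X^n)/n$ if $X$ has negative order.
- For an operator of Laplace type, $W=-2(4\pi)^{-d/2}\int\sqrt g\,{\rm tr}\,b_{d/2}$, with the usual heat coefficients $b_n$ [19].

Total $k$-derivatives of degree $-d$ have zero average, so integration by parts in $k$ is allowed.

## III. Contributions to the effective action

### A. Factorization

Block elimination writes $K$ as ${\rm diag}(\Delta_1+\mathcal T,L)$ between two unit triangular factors, where

$$\mathcal T=\mathcal M-\Pi L^{-1}\Pi^\dagger$$

has order zero. The triangular factors have $W=0$. Therefore

$$W(K)=W(\Delta_1)+W(L)+\sum_{n=1}^{d/2}\frac{(-1)^{n-1}}n\,{\rm res}\,(\mathcal T\Delta_1^{-1})^n .\tag{3.1}$$

The sum involves at most $d-2$ derivatives of the mass. The difficult term is $W(L)$.

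### B. First-order form

The off-shell terms of $L$ can be absorbed in a second connection:

$$L=-\nabla_\mu\mathcal M^{\mu\nu}\tilde\nabla_\nu,\qquad \tilde A_\mu=A_\mu-(\mathcal M^{-1})_{\mu\nu}\Phi^\nu .\tag{3.2}$$

In a chart, let

$$U=(\sqrt g\,\mathcal M)^{-1},\qquad \mathcal D=\begin{pmatrix}U_{\mu\nu}&-i(\partial_\mu+\tilde A_\mu)\\-i(\partial_\nu+A_\nu)&0\end{pmatrix},\qquad \mathcal G=\mathcal D^{-1}.\tag{3.3}$$

The Schur complement of $U$ in $\mathcal D$ is $-\sqrt g\,L$. Since multiplication operators have no residue, block inversion gives

$$\delta W(L)={\rm res}(\mathcal G\,\delta\mathcal D),\qquad \sqrt g\,\mathcal T=\mathcal G_{11}-i\,\mathcal G_{12}\sqrt g\,\Phi .\tag{3.4}$$

The metric and the whole mass tensor, including its antisymmetric part, now enter $\mathcal D$ through $U$ and $\tilde A$.

We regard $U$, $A$ and $\tilde A$ as independent fields, with $U$ in the convex set of matrices with positive symmetric part. By (3.4) and cyclicity, $W(L)$ is invariant under independent gauge transformations $\Omega$ of $A$ and $\tilde\Omega$ of $\tilde A$ near the identity, with $U\to\tilde\Omega U\Omega^{-1}$.

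## IV. Some notational conventions

Let $e^\mu$ be the coordinate unit columns, and set

$$m=\begin{pmatrix}U&0\\0&0\end{pmatrix},\qquad \beta^\mu=\begin{pmatrix}0&e^\mu\\ e^{\mu T}&0\end{pmatrix},\qquad P=\begin{pmatrix}0&0\\0&1\end{pmatrix},\qquad \gamma=2P-1 .$$

The propagator at constant background is the inverse of $h=\beta^\mu k_\mu+m$:

$$G=\begin{pmatrix}T&U^{-1}kN_M\\ N_Mk^TU^{-1}&-N_M\end{pmatrix},\qquad N_M=(k^TU^{-1}k)^{-1},\qquad T=U^{-1}-U^{-1}kN_Mk^TU^{-1}.\tag{4.1}$$

Upper indices on $G$ denote derivatives $\partial^\mu=\partial/\partial k_\mu$. They are algebraic:

$$G^{\mu_1\cdots\mu_n}=(-1)^n\sum_{\pi\in S_n}G\beta^{\mu_{\pi1}}G\cdots\beta^{\mu_{\pi n}}G .\tag{4.2}$$

The derivative $D_\mu$ contains both gauge connections and no Christoffel symbols. Thus $D_\mu U=\partial_\mu U+\tilde A_\mu U-UA_\mu$, while $D_\mu\beta^\nu=0$ and $D_\mu P=0$. Its curvature $\mathsf F$ is ${\rm diag}(F,\tilde F)$ on the domain of $\mathcal D$ and ${\rm diag}(\tilde F,F)$ on the target. With this understood, $\mathsf F$ commutes with $\beta^\mu$. We abbreviate

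$$m_\mu=D_\mu m,\qquad m_{\mu\nu}=D_{(\mu}D_{\nu)}m,\qquad f_\mu=\mathsf F_{\mu\lambda}\beta^\lambda .$$

Expressions multiplied by $\sqrt g$ below are covariant. They are evaluated in an orthonormal frame, where $U=\mathcal M^{-1}$.

## V. Results for $\Gamma_1^{\rm div}$

### A. Any even dimension

**Theorem.** For even $d$,

$$W(L)=c_d\int d^dx\,\big(\mathcal L^w_d+\mathcal L^a_d\big),\tag{5.1}$$

with $\mathcal L^w_d$ given by (6.5) and $\mathcal L^a_d$ by (6.11). Both densities are gauge invariant. Each is a finite sum, with rational coefficients, of single averages of products of $G$, $\beta$, $\gamma$, $k$, $\mathsf F$ and covariant derivatives of $m$ and $\mathsf F$.

Equation (5.1) holds literally on $\mathbb R^d$. On a closed manifold it gives the change of $W(L)$ under any change of the fields supported in a chart. This determines $W(L)$ completely. Indeed, a partition of unity joins $(\mathcal M^{\mu\nu},\tilde A)$ to $(g^{\mu\nu},A)$ in finitely many such steps, and at that endpoint $L=\Delta_0$.

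### B. Four dimensions

The complete divergence is

$$\boxed{\ \Gamma_1^{\rm div}=\frac1{32\pi^2\epsilon}\int d^4x\Big[\sqrt g\,\Big(\mathcal L_{\rm YM}+\tfrac12\langle T^2\rangle-\mathcal L_{\rm mix}\Big)-\mathcal L_4^w-\mathcal L_4^a\Big].\ }\tag{5.2}$$

The first term is the usual massless one, ${\rm tr}\,b_2(\Delta_1)-2\,{\rm tr}\,b_2(\Delta_0)$:

$$\mathcal L_{\rm YM}=-\tfrac{11}6{\rm tr}F_{\mu\nu}^2+N\left(-\tfrac{13}{180}R_{\mu\nu\alpha\beta}^2+\tfrac{22}{45}\mathcal R_{\mu\nu}^2-\tfrac5{36}R^2\right).\tag{5.3}$$

**Stueckelberg sector.** We have $\mathcal L^w_4=(I_2+I_3+I_4)/24$, where $I_r$ collects the loops with $r$ vertices. The two-vertex part is

$$\begin{aligned}I_2=\Big\langle&-\tfrac12m_{\mu\nu}G^{\mu\nu\rho\sigma}m_{\rho\sigma}G+\tfrac53f_\mu G^{\mu\rho\sigma}m_{\rho\sigma}G-\tfrac43(D_\rho f_\mu)G^{\mu\rho\sigma}m_\sigma G\\&+\tfrac52f_\mu G^{\mu\nu}f_\nu G-\tfrac12\mathsf F_{\mu\sigma}\beta^\rho G^{\mu\nu}\mathsf F_{\nu\rho}\beta^\sigma G\Big\rangle .\end{aligned}\tag{5.4}$$

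For strings of indices $I,J$, define

$$E_\pm^{I|J}=G^Im_\rho Gm_\sigma G^J\pm G^Jm_\sigma Gm_\rho G^I,$$

leaving the lower indices $\rho\sigma$ implicit. Then

$$\begin{aligned}I_3=\Big\langle&m_{\mu\nu}\Big(\tfrac43E_+^{\mu\rho\sigma|\nu}-\tfrac43E_+^{\mu\nu\rho|\sigma}-\tfrac13E_+^{\mu\nu|\rho\sigma}+\tfrac56E_+^{\mu\rho|\nu\sigma}+\tfrac12E_+^{\mu\sigma|\nu\rho}\Big)\\&+f_\mu\Big(2E_-^{\mu\rho\sigma|}+\tfrac{11}2E_-^{\mu\rho|\sigma}+\tfrac12E_-^{\mu\sigma|\rho}+\tfrac73E_-^{\mu|\rho\sigma}\Big)\\&-\tfrac16\mathsf F_{\mu\nu}\beta^\rho\Big(E_-^{\mu\sigma|\nu}+7E_-^{\mu|\nu\sigma}\Big)\Big\rangle .\end{aligned}\tag{5.5}$$

Let $[n_1n_2n_3n_4]$ be $\langle m_{\mu_1}Gm_{\mu_2}Gm_{\mu_3}Gm_{\mu_4}G\rangle$ with each $\partial^{\mu_j}$ acting on the product of the $n_j$ propagators that follow $m_{\mu_j}$ cyclically. For example, $[1111]=\langle(m_\mu G^\mu)^4\rangle$. Then

$$\begin{aligned}I_4={}&\tfrac12\big([1313]-[2121]-[2323]\big)+\tfrac14\big([2222]-[1111]-[3333]\big)\\&-[1223]-[1322]-[1331]-\tfrac13\sum_{n=1}^3\big([112n]+[233n]\big).\end{aligned}\tag{5.6}$$

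The remaining piece is

$$\mathcal L_4^a=\tfrac12\,{\rm Alt}\Big\langle\gamma\,\mathsf F_{\mu\nu}\beta^\mu k^\nu\,G\big(m_\rho G^\rho m_\sigma-\tfrac12\mathsf F_{\rho\sigma}\beta^\rho\big)G^\sigma\Big\rangle .\tag{5.7}$$

Here Alt antisymmetrizes the four lower indices, with unit weight, before they are contracted, and $k^\nu=\delta^{\nu\alpha}k_\alpha$.

Equations (5.4)–(5.7) contain 33 terms. This count is not directly comparable with Table I of [5], since our momentum derivatives are kept in the form (4.2).

**Mixing term.** Define

$$a=\begin{pmatrix}0&iU\Phi\\0&0\end{pmatrix},\qquad \varphi=\begin{pmatrix}0&0\\\Phi&0\end{pmatrix},\qquad \hat m_{\mu\nu}=\begin{pmatrix}\hat U_{\mu\nu}&0\\0&0\end{pmatrix},$$

$$\begin{aligned}(\hat U_{\mu\nu})_{\alpha\beta}&=\nabla_\mu\nabla_\nu U_{\alpha\beta}+\tfrac13\big(\mathcal R_{\mu\nu}U_{\alpha\beta}-R_{\alpha\mu\lambda\nu}U_{\lambda\beta}-U_{\alpha\lambda}R_{\lambda\mu\beta\nu}\big),\\ S_{\alpha\beta}&=\tfrac13\big(R-2\mathcal R_{\mu\nu}k_\mu k_\nu\big)\delta_{\alpha\beta}+2F_{\alpha\beta}-\tfrac43\big(\mathcal R_{\alpha\beta}-R_{\alpha\mu\beta\nu}k_\mu k_\nu\big).\end{aligned}$$

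Then

$$\mathcal L_{\rm mix}=\big\langle TS\big\rangle+\big\langle(1-P)G_{(2)}-iG_{(1)}\varphi-G^\mu\nabla_\mu\varphi\big\rangle,\tag{5.8}$$

where

$$\begin{aligned}G_{(1)}&=\big(iG^\mu\nabla_\mu m-Ga\big)G,\\ G_{(2)}&=\Big(i\,\partial^\mu G_{(1)}\,\nabla_\mu m-G_{(1)}a+\tfrac12G^{\mu\nu}\hat m_{\mu\nu}+iG^\mu\nabla_\mu a+\tfrac12G^\mu F_{\mu\nu}\beta^\nu\Big)G .\end{aligned}\tag{5.9}$$

### C. Two dimensions

On any surface,

$$\Gamma_1^{\rm div}=-\frac1{8\pi\epsilon}\int d^2x\sqrt g\,\Big(\tfrac56NR+\langle T\rangle+\mathcal L_2\Big),\tag{5.10}$$

$$\begin{aligned}\mathcal L_2={}&\tfrac14\Big\langle(D_\mu\mathcal M^{\alpha\beta})\,\partial^\mu(k_\beta N_Mk_\rho)\,(D_\nu\mathcal M^{\rho\sigma})\,\partial^\nu(k_\sigma N_Mk_\alpha)\Big\rangle\\&-\tfrac12\Big\langle k^\nu k_\alpha\big(F_{\mu\nu}\mathcal M^{\mu\alpha}N_M-\tilde F_{\mu\nu}N_M\mathcal M^{\alpha\mu}\big)\Big\rangle .\end{aligned}\tag{5.11}$$

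In (5.11), $D$ includes the Levi-Civita connection. Setting $\mathcal M=M$ and $\tilde A=A$ in $W(L)$ gives

$$\Gamma^{\rm div}_{L,0}=\frac1{4\pi\epsilon}\int d^2x\sqrt g\,\Big(\tfrac N{12}R-\tfrac12\mathcal L_2\Big).\tag{5.12}$$

This is a standard form. It replaces the twelve terms and the contour integral of [5].

### D. Checks

1. **Proca field.** Take $N=1$, $F=0$ and $\mathcal M^{\mu\nu}=m_0^2g^{\mu\nu}$. The two averages in (5.8) are $-m_0^2R/6$ and $-m_0^2R/3$. The mass terms of (5.2) are then $\frac12m_0^2R+\frac32m_0^4$. This agrees with Eq. (39) of [3], where the pole has the opposite sign convention.

2. **Minimal Laplacian.** For $U=1$ and $\tilde A=A$, the last two terms of (5.4) give $\mathcal L_4^w=-\frac1{12}{\rm tr}F^2=-{\rm tr}\,b_2$. For $N=1$ and $U=1+v$, with $v$ a transverse traceless metric perturbation, the first term gives $-\frac1{240}(\partial^2v_{\mu\nu})^2=-\frac1{60}\mathcal R_{\mu\nu}^2$. This is again $-b_2$ up to a divergence.

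3. **Antisymmetric part.** Let $\mathcal M=1+Q$ and $\tilde A=A$, with $Q^{\mu\nu}$ and $F_{\mu\nu}$ constant, antisymmetric and commuting. Then $-b_2$ contains $-\frac18(Q^{\mu\nu}F_{\mu\nu})^2$. Equation (5.7) gives its totally antisymmetric part, $-\frac18Q^{\mu\nu}Q^{\rho\sigma}F_{[\mu\nu}F_{\rho\sigma]}$.

4. **Nonlinear terms.** The coefficients in (5.4)–(5.6) do not depend on the form of $G$. Take $G=(k^2+m)^{-1}$ in one dimension, with $\int dk/2\pi$ in place of the average. The three sums give
$$-\frac{m''^2}{128\,m^{7/2}}+\frac{7\,m''m'^2}{256\,m^{9/2}}-\frac{49\,m'^4}{2048\,m^{11/2}} .$$
After integration by parts, the last two terms become $35m'^4/(2048\,m^{11/2})$. This is the fourth-order WKB term [20].

5. **Comparison with [5].** For $M^{\mu\nu}=g^{\mu\nu}+H^{\mu\nu}$, the bracket in (5.12) is
$${\rm tr}\Big[\tfrac1{12}R-\tfrac1{32}(\nabla_\mu H_{\alpha\alpha})^2-\tfrac18F_{\mu\nu}H_{\mu\alpha}H_{\nu\alpha}\Big]+O(H^3).$$
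In App. D of [5], exchange the derivatives in half of the term $\frac1{24}\nabla_\mu H_{\nu\alpha}\nabla_\nu H_{\mu\alpha}$ by parts. The commutator cancels both $RH^2$ terms there and changes the coefficient of $FH^2$ from $-\frac1{12}$ to $-\frac18$. The two expressions then coincide.

## VI. Computation of the divergences

### A. A Lagrangian from its vertex functions

A Lagrangian is usually recovered from its variation by integrating along a path of fields, which introduces a parameter. The following lemma avoids this for all but one component.

Let $\Psi$ be a collection of scalar functions and one-forms. Let $\rho[\Psi]$ be a polynomial in the one-forms and in derivatives of the fields, with coefficients smooth in the scalars. Assume that it has weight $n\ge2$, each derivative and each one-form counting one.

Rotate the $n$ indices carried by the derivatives and one-forms with a constant matrix $\Lambda$:

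$$\rho\to\Lambda^{\mu_1}_{\lambda_1}\cdots\Lambda^{\mu_n}_{\lambda_n}\,\rho^{\lambda_1\cdots\lambda_n}_{\mu_1\cdots\mu_n}.$$

This defines a tensor, which we take symmetric under permutations of the pairs $(\lambda_j,\mu_j)$. Its direct contraction is $\rho$. Its antisymmetrized contraction is denoted by

$$\rho^a=\rho^{\mu_1\cdots\mu_n}_{[\mu_1\cdots\mu_n]}.$$

Since $\Lambda$ is constant, the map $\rho\mapsto\rho^a$ commutes with variations and takes divergences to divergences.

Fix $x$, and let $\Psi^{x,\xi}$ be the pull-back of $\Psi$ under $y\mapsto x+\xi(y)$, with $\xi$ small and compactly supported. At $\xi=0$ the scalars are constant and the one-forms vanish. The $n$-th variation of $\int d^dy\,\rho[\Psi^{x,\xi}]$ at $\xi=0$ has the form

$$\mathcal S_x=\int d^dy\;Q_{\mu_1\cdots\mu_n}(\partial_1,\dots,\partial_n)\,\xi_1^{\mu_1}(y_1)\cdots\xi_n^{\mu_n}(y_n)\Big|_{y_j=y}.$$

The functional fixes $Q$ up to multiples of the components of $\sum_j\partial_j$. Hence, for a translation invariant polynomial $w^{\mu_1\cdots\mu_n}(y_1,\dots,y_n)$, the number $\mathcal S_x\cdot w=Q\,w|_{y_j=0}$ depends only on the functional.

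To choose $w$, write $(ij)=(y_i-y_j)^{\mu_i}$. Let $\lambda$ run over the nonempty partitions of size at most $n$ with all parts at least 2. For each $\lambda$ choose a map $\phi$ of $\{1,\dots,n\}$ into itself whose cycles have exactly the lengths $\lambda$. Set

$$\omega_\lambda=\prod_{i=1}^n(i\,\phi(i)),\qquad w_n=\sum_\lambda\frac{(-1)^{\ell(\lambda)-1}}{z_\lambda}\,\omega_\lambda .\tag{6.1}$$

Here $\ell(\lambda)$ is the number of parts, and $z_\lambda=\prod_jj^{n_j}n_j!$ if the part $j$ occurs $n_j$ times.

**Lemma.** $\ \mathcal S_x\cdot w_n/n!=\rho(x)-\rho^a(x)$, up to a divergence.

**Proof.** By the chain rule,

$$\rho[\Psi^{x,\xi}]=\sum_{r\le n}\partial_{I_1}\xi^{\mu_1}\cdots\partial_{I_r}\xi^{\mu_r}\,C^{I_1\cdots I_r}_{\mu_1\cdots\mu_r}(x+\xi),$$

where the strings $I_j$ are nonempty and have total length $n$. At order $\xi^n$, a term with $r<n$ needs $n-r$ derivatives of $C$ with respect to $x$. It therefore contributes a divergence. In the term $r=n$, $C$ is the tensor defined above and every $\xi$ carries one derivative. This term selects the part of $w_n$ that is linear in every $y_j$.

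In $\omega_\lambda$, each factor supplies either $y_i$ or $-y_{\phi(i)}$. All the variables occur exactly once if and only if the second choice is made on a union of cycles of $\phi$. Regarding each monomial as a permutation of indices, the multilinear part of $\omega_\lambda$ is

$$\prod_cu_c,\qquad u_c=1-{\rm sgn}(c)\,c,$$

where $c$ runs over the cycles of $\phi$.

For any permutation $\pi$,

$$1-{\rm sgn}(\pi)\pi=1-\prod_c(1-u_c),$$

with the product over its nontrivial cycles. Expand the right side and average over $S_n$. A set of disjoint cycles of type $\lambda$ and size $s$ occurs in $(n-s)!$ permutations, and there are $n!/[(n-s)!\,z_\lambda]$ such sets. All of them give the same contraction, by the symmetry of the tensor. The average thus reproduces (6.1). The average of the left side gives $\rho-\rho^a$. ∎

### B. Calculation of $\mathcal L_d^w$

Apply the lemma to $\Psi=(U,A,\tilde A)$, treating the components of $U$ as scalars. Take $\rho=\langle\sigma_{-d}(\log(\sqrt gL))\rangle$, which has weight $d$, and define $\mathcal L^w_d=\mathcal S_x\cdot w_d/d!$.

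A gauge transformation of $\Psi$ pulls back to one of $\Psi^{x,\xi}$. Hence $\mathcal S_x$ is gauge invariant, and we may use the Fock–Schwinger gauge about $x$ for both connections. The pulled-back operator is then $-i\beta^\mu\partial_\mu+m(x)+V$, with

$$V=\sum_{j\ge1}\frac{(\xi\cdot D)^jm}{j!}-i\sum_{j\ge0}\frac{(\xi\cdot D)^j\mathsf F_{\mu\nu}}{j!\,(j+2)}\,\xi^\mu\,\beta^\lambda\partial_\lambda\xi^\nu .\tag{6.2}$$

All background quantities here are evaluated at $x$. By (3.4),

$$W=\sum_{r\ge1}\frac{(-1)^{r-1}}r\,{\rm res}\,(VG)^r\tag{6.3}$$

as a Taylor series in $\xi$.

For $B\subset\{1,\dots,d\}$, let $V_B$ be the mixed variation of $V$ with respect to the $\xi_j$ with $j\in B$. In particular,

$$\begin{aligned}V_{\{1\}}&=m_{\mu_1},\qquad V_{\{1,2\}}=m_{\mu_1\mu_2}-\tfrac i2\mathsf F_{\mu_1\mu_2}\,\beta\cdot(\partial_2-\partial_1),\\ V_{\{1,2,3\}}&=D_{(\mu_1}D_{\mu_2}D_{\mu_3)}m-\tfrac i3\sum_{\pi\in S_3}D_{\mu_{\pi1}}\mathsf F_{\mu_{\pi2}\mu_{\pi3}}\,\beta\cdot\partial_{\pi3}.\end{aligned}\tag{6.4}$$

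It follows that

$$\mathcal L^w_d=\frac1{d!}\sum(-1)^{r-1}\big\langle V_{B_1}G\cdots V_{B_r}G\big\rangle\,w_d .\tag{6.5}$$

The sum runs over the partitions of $\{1,\dots,d\}$ into cyclically ordered blocks. Each term is evaluated in three steps.

1. The derivatives in the vertices act on $w_d$.
2. The points of each block $B_j$ are set equal to one point $z_j$.
3. Each difference $z_j-z_{j+1}$ is replaced by $i\,\partial/\partial k$ acting on the propagator between those two blocks. This is the Fourier transform of multiplication by that difference.

The Appendix evaluates (6.5) for $d=4$.

### C. Calculation of $\mathcal L^a_d$

It remains to find $\rho^a$. By (3.4), its variation with respect to $U$ is the antisymmetric part of the residue density of $\delta m\,\mathcal G$.

In the Fock–Schwinger gauge, expand $\mathcal G=\sum_nG(-VG)^n$, where $V$ is now (6.2) with $\xi=y$. When the right endpoint of the kernel is the origin, $y^\mu$ acts as $i\partial^\mu$ on everything to its right. Antisymmetrization removes all second $k$-derivatives, and hence all Taylor terms of $V$ beyond the linear one. What remains is

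$$\sum_nG\Big[-i\big(m_\mu-\tfrac i2f_\mu\big)G^\mu\Big]^n .\tag{6.6}$$

Introduce mutually anticommuting $dx^\mu$ and $dk_\mu$, and replace each contraction by $dx^\mu dk_\nu$. An expression then becomes $d!$ times its antisymmetric part, multiplied by ${\rm vol}=\prod_jdx^jdk_j$. Write

$$D=dx^\mu D_\mu,\qquad \partial=dk_\mu\partial^\mu,\qquad \mathsf F=D^2,\qquad b=\partial h,\qquad v=Dm+\mathsf Fb .$$

The bracket in (6.6) becomes $(-iDm-\mathsf Fb)\partial G$. In top degree these phases multiply to $(-1)^{d/2}$. Thus, up to a divergence,

$$\delta\rho^a\,{\rm vol}=\frac{(-1)^{d/2}}{d!}\langle\delta m\,Y\rangle_{\rm top},\qquad Y=\sum_nG(v\,\partial G)^n=(h+vGb)^{-1}.\tag{6.7}$$

We have $\partial v=0$, and $Dv=[\mathsf F,h]$ by the Bianchi identity. The second relation gives $D(Y^{-1})=vGY^{-1}-Y^{-1}\mathsf FGb$. Hence

$$\partial Y=-GbY,\qquad DY=-YvG-\mathsf F\,\partial Y .\tag{6.8}$$

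Varying $m$ gives

$$\delta Y=-Y\delta m\,Y+Y(D\delta m)\partial Y-YvG\,\delta m\,\partial Y .$$

Let $\simeq$ denote equality up to $D$-exact and $\partial$-exact terms. The middle term is $\simeq-DY\,\delta m\,\partial Y-\partial Y\,\delta m\,DY$. After inserting (6.8), the terms with two factors $\partial Y$ are $\partial$-exact. Therefore

$$\delta Y\simeq-Y\delta m\,Y+\partial Y\,\delta m\,YvG .\tag{6.9}$$

Next we use homogeneity in $k$. Let $\iota$ be the contraction with $k_\mu\partial^\mu$. Since $Pm=mP=0$, we have $\iota b=Ph+hP$. With $\theta=[P,\mathsf Fb]=\gamma\mathsf Fb$, this gives

$$\iota(Y^{-1})=\theta+hP\mathsf FGb-vGPh .$$

Using $Yh=1-YvGb$ and $hY=1+v\,\partial Y$, we obtain

$$\iota Y=-Y\theta Y+YvG\,\theta\,\partial Y+P\mathsf F\,\partial Y+YvGP .$$

The last two terms vanish in a trace with $\delta m$. Since $D\theta=\partial\theta=0$, comparison with (6.9) yields

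$$\iota\,{\rm tr}(\delta m\,Y)\simeq\delta\,{\rm tr}(\theta Y).\tag{6.10}$$

Any top form $\omega$ equals $\kappa\,\iota\omega$, with $\kappa=\partial\log|k|$. The $\partial$-exact terms integrate to zero on the sphere, and the $D$-exact terms give divergences. So the density defined by

$$\mathcal L^a_d\,{\rm vol}=\frac{(-1)^{d/2}}{d!}\big\langle\kappa\,\gamma\,\mathsf Fb\,Y\big\rangle_{\rm top}\tag{6.11}$$

has the same variation with respect to $U$ as $\rho^a$, up to a divergence.

At $U=1$ both densities vanish, because their coefficient tensors are totally antisymmetric of rank $d$ and invariant under reflections. Integrating along the segment from $1$ to $U$ shows that $\rho^a-\mathcal L_d^a$ is a divergence. Together with the lemma, this proves the theorem. ∎

To return to components, replace $\kappa\mathsf Fb$ by $\frac12\mathsf F_{\mu\nu}\beta^\mu k^\nu$ and $\mathsf Fb\,\partial G$ by $-\frac12\mathsf F_{\rho\sigma}\beta^\rho G^\sigma$. For $d=4$ this gives (5.7).

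### D. The mixing terms

The principal symbol of $\mathcal T$ is $T$. The last term of (3.1) therefore gives $-\frac12\langle T^2\rangle$ in $d=4$, and $\langle T\rangle$ in $d=2$.

For ${\rm res}(\mathcal T\Delta_1^{-1})$ in $d=4$, use Riemann coordinates $y$ and the Fock–Schwinger gauge for $A$ alone. The parallel coframe is $e_{\alpha\beta}=\delta_{\alpha\beta}-\frac16R_{\alpha\mu\beta\nu}y^\mu y^\nu+\cdots$, and $U=e^T\mathcal M^{-1}e/\det e$. The terms of weight one and two in $\mathcal D$ are

$$V_1=y^\mu\nabla_\mu m+a,\qquad V_2=\tfrac12y^\mu y^\nu\hat m_{\mu\nu}+y^\mu\big(\nabla_\mu a-\tfrac i2F_{\mu\nu}\beta^\nu\big).$$

The equation $\mathcal G\mathcal D=1$ determines the Fourier transform $\sum_nG_{(n)}$ of the kernel $\mathcal G(0,y)$:

$$G_{(0)}=G,\qquad G_{(n)}=-\sum_{j=1}^nG_{(n-j)}\,V_j(-i\overleftarrow\partial)\,G .\tag{6.12}$$

The first two orders are (5.9). By (3.4), the transform of $\mathcal T(0,y)$ has the following term of degree $-2$:

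$$(G_{(2)})_{11}-i(G_{(1)})_{12}\Phi-(G^\mu)_{12}\nabla_\mu\Phi .$$

The coordinate components of the heat kernel of $\Delta_1$ between $y$ and $0$ are [18,19]

$$\frac{e^{-y^2/4s}}{(4\pi s)^2}\Big[\delta_{\alpha\beta}+\big(\tfrac1{12}\mathcal R_{\mu\nu}\delta_{\alpha\beta}-\tfrac16R_{\alpha\mu\beta\nu}\big)y^\mu y^\nu+s\big(\tfrac16R\,\delta_{\alpha\beta}+2F_{\alpha\beta}-\mathcal R_{\alpha\beta}\big)+\cdots\Big].$$

Integrate over $s$ and take the Fourier transform. On $|k|=1$, the terms of degrees $-2$, $-3$ and $-4$ are $1$, $0$ and $S$. Multiplying the two transforms gives (5.8). With $c_4=1/(8\pi^2)$, Eqs. (2.4), (3.1) and (5.1) now give (5.2).

The recursion (6.12) also gives a manifestly covariant alternative to (5.1), at the cost of one parameter:

$$W(L)=W(\Delta_0)+c_4\int_0^1dt\int d^4x\sqrt g\,\big\langle\dot m\,G_{(4)}+\dot a\,G_{(3)}\big\rangle .$$

This is (3.4) integrated along $U_t=1+t(U-1)$, $a_t=ta$.

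### E. Covariance in two dimensions

For $d=2$ we have $w_2=\frac12(12)(21)$. Equations (6.5) and (6.11) give

$$\mathcal L^w_2=\tfrac14\langle m_\mu G^\mu m_\nu G^\nu\rangle\equiv Z^{\mu\nu}(D_\mu U,D_\nu U),\qquad \mathcal L^a_2=-\tfrac12\langle\gamma\mathsf F_{\mu\nu}\beta^\mu k^\nu G\rangle .$$

By (4.1), these are the two lines of (5.11) without Christoffel symbols. The bilinear form $Z^{\mu\nu}$ is symmetric in its indices and in its arguments.

The density $\mathcal L_2^a$ involves the integrals of $dk^T\,G_{12}$ and $G_{21}\,dk$ around the unit circle. These one-forms are scale invariant and their contraction $\iota$ equals 1, so they are closed. The choice of circle is then irrelevant, and $\mathcal L^a_2$ is covariant.

Under a diffeomorphism $\zeta$, a constant $U$ changes by $\partial_\lambda\zeta^\alpha\,\Sigma^\lambda_\alpha U$, where

$$(\Sigma^\lambda_\alpha U)_{\rho\sigma}=\delta^\lambda_\rho U_{\alpha\sigma}+\delta^\lambda_\sigma U_{\rho\alpha}-\delta^\lambda_\alpha U_{\rho\sigma}.$$

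At $A=\tilde A=0$, a constant $U$ is a stationary point of $W$. The quadratic part of $W$ is therefore invariant under this shift. Hence the linear form $C^{\mu\nu\lambda}_\alpha=Z^{\mu\nu}(\Sigma^\lambda_\alpha U,\,\cdot\,)$ has no part totally symmetric in $\mu\nu\lambda$. In two dimensions this means

$$C^{\mu\nu\lambda}_\alpha=\varepsilon^{\lambda(\mu}B^{\nu)}_\alpha$$

for some $B$. Moreover $\Sigma^\lambda_\lambda=2-d=0$, which forces $B^\nu_\alpha\propto\delta^\nu_\alpha$.

The Christoffel symbols thus enter only through

$$\Gamma^\alpha_{\mu\lambda}C^{\mu\nu\lambda}_\alpha\propto\varepsilon^{\lambda\nu}\partial_\lambda\log\sqrt g ,$$

which vanishes in charts with $\sqrt g=1$. Such charts cover the surface, so $W(L)-c_2\int\sqrt g\,\mathcal L_2$ is independent of $\mathcal M$ and $\tilde A$. At $\mathcal M^{\mu\nu}=g^{\mu\nu}$ and $\tilde A=A$ it equals $W(\Delta_0)=-c_2\int\sqrt g\,NR/6$. This proves (5.12). Adding $W(\Delta_1)-2W(\Delta_0)=c_2\int\sqrt g\,NR$ and the term $\langle T\rangle$ gives (5.10).

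## VII. Summary and conclusions

Equation (5.2) gives the four-dimensional one-loop divergence of the model (2.1), to all orders in the mass tensor and without using the field equations. The theorem gives the Stueckelberg sector in every even dimension. In particular, it gives the integrated heat coefficient of order $d$ of $-\nabla_\mu M^{\mu\nu}\nabla_\nu$ for an arbitrary positive matrix metric.

No contour integral is needed. Vertex functions at constant background determine all of the Lagrangian except its totally antisymmetric part, and homogeneity in the momentum supplies a primitive for that part.

Two limitations remain. As in [5], the angular averages are not elementary for a general mass tensor. Also, we have not rewritten $\mathcal L^w_4+\mathcal L_4^a$ as a manifestly coordinate covariant density free of parameters, as we did in $d=2$.

## Appendix: Coefficients in four dimensions

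In (6.1) we choose

$$w_4=\tfrac12\omega_2+\tfrac13\omega_3+\tfrac14\omega_4-\tfrac18\omega_{22},$$

$$\begin{aligned}\omega_2&=(12)(21)(31)(42),&\omega_3&=(12)(23)(31)(41),\\ \omega_4&=(12)(23)(34)(41),&\omega_{22}&=(12)(21)(34)(43).\end{aligned}$$

A factor $(ij)$ with both points in the same block vanishes unless it is differentiated. Each vertex contains at most one derivative, so there is no one-vertex term.

**Four vertices.** The sum over cyclic orders is one quarter of the sum over all relabelings. The four maps have 2, 1, 4 and 8 automorphisms. Each distinct relabeled map therefore enters with coefficient $-\frac14$, $-\frac1{12}$, $-\frac14$ and $\frac14$, respectively. Record a map by $n_j=\phi(j)-j\bmod4$. Up to rotations, the relabeled maps are:

| Polynomial | Relabeled maps |
|---|---|
| $\omega_2$ | $4[1322]+4[1331]+2[2121]+2[2323]$ |
| $\omega_3$ | $4\sum_n([112n]+[233n])$ |
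| $\omega_4$ | $[1111]+[3333]+4[1223]$ |
| $\omega_{22}$ | $2[1313]+[2222]$ |

This gives (5.6).

**Three vertices.** Put the two-element block at $0$ and the other blocks at $s$ and $t$. Write $\{v_1,v_2;v_3;v_4\}$ for the weight in which $v_1,v_2$ are contracted with the indices of the first block, $v_3$ with the vertex at $s$, and $v_4$ with the vertex at $t$. Both cyclic orders are summed, so the last two vertices may be relabeled.

For the vertex $m_{\mu\nu}$, the block must contain no factor $(ij)$. The allowed pairs are 14, 23, 34 in $\omega_2$ and 24, 34 in $\omega_3$. The two pairs of $\omega_4$ cancel the four pairs of $\omega_{22}$. The total is

$$\{s,s;s;t\}+\tfrac12\{s,t;s-t;t-s\}+\tfrac13\{s,t;s;t-s\}+\tfrac13\{s,s;s-t;t\}.\tag{A1}$$

For the vertex $-\frac i2\mathsf F$ on a pair $ij$, set $y_i=-\eta\beta$ and $y_j=\eta\beta$, treating $\beta$ as a formal vector, and differentiate at $\eta=0$. The weight is now antisymmetric in $v_1,v_2$. Define

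$$\begin{aligned}\tau_1&=\{s,\beta;s;t\},&\tau_2&=\{s,\beta;s;t-s\},&\tau_3&=\{s,\beta;s-t;t\},\\ \tau_4&=\{s,\beta;s-t;t-s\},&\tau_5&=\{s,t;\beta;t\},&\tau_6&=\{s,t;\beta;t-s\}.\end{aligned}$$

The nonzero contributions are:

| Polynomial | Pairs | Sum over these pairs |
|---|---|---|
| $\omega_2$ | 13, 24 | $-4\tau_2$ |
| | 14, 23 | $-4\tau_1$ |
| | 34 | $-2\tau_4$ |
| $\omega_3$ | 12, 13 | $-4\tau_1$ |
| | 23 | $-2\tau_2$ |
| | 14, 34 | $-4\tau_3$ |
| | 24 | $-\tau_2-\tau_3-\tau_6$ |
| $\omega_4$ | 12, 23, 34, 14 | $-8\tau_3$ |
| | 13, 24 | $-4\tau_1-4\tau_5$ |
| $\omega_{22}$ | 13, 14, 23, 24 | $-8\tau_1+8\tau_5$ |

With the coefficients of $w_4$, their sum is

$$\begin{aligned}&4\{s,\beta;s;s\}-11\{s,\beta;s;t\}-\{s,\beta;t;s\}+\tfrac{14}3\{s,\beta;t;t\}\\&+\tfrac13\{s,t;\beta;s\}-\tfrac73\{s,t;\beta;t\}.\end{aligned}\tag{A2}$$

In the order $(0,s,t)$, $s$ becomes $-i\partial/\partial k$ on the first propagator and $t$ becomes $i\partial/\partial k$ on the last. The opposite order reverses both signs and supplies the second term of $E_\pm$. Thus (A1) and $-\frac i2$ times (A2) give (5.5).

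**Two vertices.** Put the blocks at $0$ and $s$. For two blocks of size two, apply $V_{\{3,4\}}$ to the last two entries of (A1) or (A2). When the two vertices are of the same kind, each partition is counted twice and the result must be halved. Denoting contractions by arguments, and marking the second block with a prime, the weights are

$$\tfrac12\,m(s,s)\,m'(s,s),\qquad \tfrac{5i}3\,\mathsf F(s,\beta)\,m'(s,s),\qquad \tfrac52\,\mathsf F(s,\beta)\mathsf F'(s,\beta')-\tfrac12\,\mathsf F(s,\beta')\mathsf F'(s,\beta).$$

Every block of size three contains a factor $(ij)$, so the third derivative of $m$ drops out. The $D\mathsf F$ vertex requires exactly one such factor. This happens twice in $\omega_2$ and once in $\omega_3$. Each case gives $-i\,(s\cdot D)\mathsf F(s,\beta)\,m'(s)$, so the total coefficient is $-\frac{4i}3$.

Finally, replace $s$ by $-i\partial/\partial k$ on the first propagator and include the sign $(-1)^{r-1}=-1$. This gives (5.4).

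## References

1. D. J. Toms, arXiv:1509.05989.
2. I. L. Buchbinder, T. de Paula Netto and I. L. Shapiro, Phys. Rev. D **95**, 085009 (2017).
3. M. S. Ruf and C. F. Steinwachs, Phys. Rev. D **98**, 025009 (2018), arXiv:1806.00485.
4. C. Garcia-Recio and L. L. Salcedo, Eur. Phys. J. C **79**, 438 (2019).
5. L. L. Salcedo, *Nonminimal non-Abelian quantum vector fields in curved spacetime*, Phys. Rev. D **106**, 105019 (2022).
6. I. G. Avramidi and T. Branson, arXiv:math-ph/9905001.
7. A. O. Barvinsky, A. E. Kalugin and W. Wachowski, arXiv:2508.06439.
8. D. Sauro, arXiv:2508.09017.
9. B. Iochum and T. Masson, arXiv:1901.01391.
10. I. G. Avramidi, arXiv:hep-th/0406026.
11. E. I. Buchbinder, D. T. Grasso and J. R. Pinelli, arXiv:2601.19339.
12. T. Basile and E. Skvortsov, arXiv:2608.23784.
13. M. Wodzicki, Lect. Notes Math. **1289**, 320 (1987); K. Okikiolu, Duke Math. J. **79**, 687 and 723 (1995).
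14. S. Scott, *The residue determinant*, arXiv:math/0406268.
15. N. Kemmer, Proc. R. Soc. A **173**, 91 (1939).
16. C. M. Fraser, Z. Phys. C **28**, 101 (1985).
17. L. L. Salcedo, Eur. Phys. J. C **20**, 161 (2001).
18. T. S. Bunch and L. Parker, Phys. Rev. D **20**, 2499 (1979).
19. D. V. Vassilevich, Phys. Rep. **388**, 279 (2003).
20. J. L. Dunham, Phys. Rev. **41**, 713 (1932).
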